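# Constraints on nonminimally coupled gravity from ultracold atoms in orbit and from the screening of the Milky Way

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the theory of gravity in which matter couples to curvature through the factor $1+qR^\alpha$, with $\alpha<0$. We derive inequalities for its chameleon field that need neither spherical symmetry nor a boundary condition at infinity. We combine them with the observed expansion of a Bose-Einstein condensate on the International Space Station and with the mass distribution around the Sun. The published Lunar Laser Ranging limit on the coupling improves by at least a factor of ten for every exponent it covers, by about 800 at $\alpha=-1$, and by $5\times10^4$ or more for $\alpha\le-3$. We also obtain a limit for $-1/2\le\alpha<0$. For $|\alpha|\le10$ the cosmological value of the field is below $2\times10^{-4}$, too small for the evolving dark energy recently proposed in this model.

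## I. Introduction

The dark components that General Relativity needs at galactic and cosmological scales have motivated many alternative theories. In nonminimally coupled (NMC) gravity the matter Lagrangian is multiplied by a function $1+f^2(R)$ of the Ricci scalar [1]. The choice $f^2=qR^\alpha$, $\alpha<0$, has been applied to galaxy rotation curves, with $\alpha=-1$ and $-1/3$ [2], and to cosmic acceleration [3]. For $q<0$ it produces a fifth force, hidden by a chameleon mechanism [4], and an extra force that acts inside matter.

In Ref. [5] the Cassini experiment gave $|\tilde q|\lesssim10^{-12}$ for the rescaled coupling defined below. In Ref. [6] March, Bertolami, Muccino and Dell'Agnello solved the Sun-Earth-Moon problem and applied the Lunar Laser Ranging (LLR) test of the Equivalence Principle [7]. Their result amounts to $|\tilde q|<2.6\times10^{-15}/|\alpha|$ for $|\alpha|>1/2$. They assumed that the Milky Way is screened at the position of the Sun, and left the consequences of this assumption open.

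The LLR limit was later intersected with DESI and supernova data in Ref. [8], which concluded that an observable evolving dark energy is allowed. A separate limit follows from the microwave background if one makes a further assumption about photons [9]. We compare with it in Section VI.

In the present work we tighten these constraints in three ways:

(i) The extra force acts as a pressure that is most effective in dilute gases. Above the atmosphere, where the chameleon field is large, it would disperse an ultracold cloud faster than is observed.

(ii) The field near the Sun is controlled by the diffuse matter. The density used in Ref. [6] also includes stars, and is at least four times larger.

(iii) For large $|\alpha|$, the Galaxy cannot be screened unless the coupling is far below the LLR limit.

Several ideas come from earlier work. Khoury and Weltman observed that chameleon effects hidden on the ground reappear in orbit [4]. The use of Galactic screening to limit a cosmological scalar is due to Hu and Sawicki [10]; see also Ref. [11]. The extra force was tested in seawater in Ref. [12] and included in a Schrödinger-Poisson system in Ref. [13]. Condensate expansion was proposed as a test of a logarithmic Schrödinger equation in Ref. [14]. To our knowledge, none of (i)–(iii) has been worked out for this model.

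Section II introduces the model. Section III bounds the field from below near the Sun and in orbit. Section IV treats the condensate and Section V the Milky Way. Section VI collects the constraints and discusses their assumptions, and Section VII concludes. The observational inputs are given in Appendices A to C.

## II. Nonminimally coupled gravity

The action is

$$S=\int\left[\tfrac12f^1(R)+\big(1+f^2(R)\big)\mathcal L_m\right]\sqrt{-g}\,d^4x,\tag{1}$$

with $\mathcal L_m=-\rho c^2$ and

$$f^1=\frac{c^4}{8\pi G}(R-2\Lambda),\qquad f^2=qR^\alpha,\qquad \alpha<0,\quad q<0.\tag{2}$$

Ref. [6] has $\Lambda=0$ and Ref. [8] has $\Lambda>0$. As in those works, $R>0$ and matter is a continuum. We set

$$a=|\alpha|,\qquad s=\frac{a}{1+a},\qquad \kappa=\frac{8\pi G}{c^2},\qquad \tilde q=q(\kappa\rho_g)^\alpha,$$

where $\rho_g=6.9\times10^{-24}\,{\rm g\,cm^{-3}}$ is the Galactic density adopted in Ref. [6].

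### A. Equation for the scalar field

Let $\eta=f^1_R+2f^2_R\mathcal L_m$ and $u=1-8\pi G\eta/c^4$. Then $u>0$ and

$$uR^{1+a}=2a|q|\kappa\rho.\tag{3}$$

The trace of the field equations is

$$3\Box u=(1+f^2)\kappa\rho+4\Lambda-(1+u)R.\tag{4}$$

We use the quasi-static, weak-field approximation $\Box u\approx\nabla^2u$. Since $f^2<0<u$, Eq. (4) gives

$$3\nabla^2u\le\kappa\rho+4\Lambda-R.\tag{5}$$

This inequality survives if $\Lambda$ is increased. We may therefore use the observed $\Lambda$ throughout and cover both versions of the model.

For any reference density $\rho_*$, define $u_*=2a|\tilde q|(\rho_g/\rho_*)^a$. Solving Eq. (3) gives

$$R(u,\rho)=\kappa\rho_*\left(\frac{\rho\,u_*}{\rho_*u}\right)^{1-s},\qquad f^2=-\frac{u_*}{2a}\left(\frac{\rho_*u}{\rho\,u_*}\right)^{s}.\tag{6}$$

### B. Equations of motion and the LLR limit

A nonrelativistic fluid obeys [6]

$$\frac{d\mathbf v}{dt}=-\frac{\nabla p}{\rho}+\nabla\left(U-\tfrac12c^2u-c^2f^2\right),\tag{7}$$

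where $U$ is the Newtonian potential. The last two terms are the fifth force and the extra force.

For $a>1/2$, the LLR signal of Ref. [6] depends on the parameters only through the value $u_\odot$ of the field in the outer Solar System, up to a relative correction below $10^{-4}$. That work limits the fractional thickness of Earth's thin shell to $\delta_E<2\times10^{-5}$. With $\rho_w$ the density of seawater, this means

$$u_\odot=\tfrac13\kappa\rho_wR_\oplus^2\delta_E<5.2\times10^{-15}.\tag{8}$$

Values of $u_\odot$ too large for a thin shell are excluded by Cassini [5]. Ref. [6] assumes $u_\odot=2a|\tilde q|$, which gives the limit quoted in the Introduction. We keep Eq. (8) but drop this identification.

## III. Lower bounds on the scalar field

### A. Comparison principle

Let $\Omega$ be a bounded region. Suppose that a continuous function $w$ satisfies $w\le u$ on $\partial\Omega$, and

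$$3\nabla^2w\ge\kappa\rho+4\Lambda-R(w,\rho)\qquad\text{wherever }w>0.\tag{9}$$

Then $w\le u$ throughout $\Omega$.

To see this, note that $R$ decreases with its first argument. On the open set where $w>u$, Eqs. (5) and (9) give

$$3\nabla^2(w-u)\ge R(u,\rho)-R(w,\rho)\ge0.$$

Thus $w-u$ is positive and subharmonic on that set and vanishes on its boundary. By the maximum principle the set is empty.

### B. Solar neighborhood

Let $\Omega$ be the ball of radius $L=10$ pc about the Sun. We remove from it spheres of centers $\mathbf x_i$ and radii $r_i$ that enclose the stars, the planets and their moons. We choose

$$\rho_*=\rho_g/4,\qquad u_*=2a\,4^a|\tilde q|.$$

In $\Omega$ we take $\rho\ge\rho_*/4$, with $\rho$ exceeding $\rho_*$ only in and near the Solar System (Appendix A). Let $\rho_m=\min(\rho,\rho_*)$, and let $U_+$ be the Newtonian potential of the excess $\rho-\rho_m$ in $\Omega$. Finally, set

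$$u_1=\min\left(0.8\,u_*,\ 6\times10^{-15}\right).\tag{10}$$

Suppose that $a\le3$ and $0<w\le u_1$, and write $x=\rho_m/\rho_*\in[1/4,1]$. Using Eq. (6) and $x\le x^{1-s}$, we find

$$\frac{R(w,\rho)-\kappa\rho_m}{\kappa\rho_*}\ge\left(\frac{5x}{4}\right)^{1-s}-x\ \ge\ \left(\frac5{16}\right)^{1-s}-\left(\frac14\right)^{1-s}>0.04.\tag{11}$$

For the last step, the difference of the two exponentials has a single critical point, which is a maximum. Its values at the endpoints $1-s=1/4$ and $1-s=1$ are $0.0406$ and $0.0625$.

Now consider

$$w_1=u_1\left(1-\frac{|\mathbf x|^2}{L^2}-\sum_i\frac{r_i}{|\mathbf x-\mathbf x_i|}\right)-\frac{2U_+}{3c^2}.\tag{12}$$

This function is at most $u_1$, is nonpositive on $\partial\Omega$, and satisfies

$$3\nabla^2w_1=\kappa(\rho-\rho_m)-18u_1/L^2.$$

Since $\kappa\rho_*=3.2\times10^{-47}\,{\rm m^{-2}}$, we have $18u_1/L^2+4\Lambda<0.036\,\kappa\rho_*$. Equation (11) then implies condition (9), and so $u\ge w_1$. Outside $\Omega$ we have used only the positivity of $u$.

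At 100 AU from the Sun the sum in Eq. (12) is below $10^{-3}$, and the last term is negligible compared with the limit (8). Hence $u_1<5.3\times10^{-15}$, so the minimum in Eq. (10) is $0.8u_*$. It follows that

$$|\tilde q|<\frac{3.3\times10^{-15}}{a\,4^a},\qquad \tfrac12<a\le3.\tag{13}$$

### C. Low Earth orbit

Let $r$ be the distance from Earth's center. We give Earth's removed sphere the radius $r_0=R_\oplus+120$ km.

On the sphere $r=20r_0$, Earth's term in Eq. (12) is $0.05$, and the other terms subtracted inside the bracket add up to less than $0.035$. Let $\epsilon_+$ be the largest value of $2U_+/3c^2$ on this sphere. There we have $u\ge0.95u_2$, where

$$u_2=0.96u_1-1.1\epsilon_+.$$

If $u_2\le0$, the bound (15) below is trivial. Otherwise consider, in the shell $r_0<r<20r_0$,

$$w_2=u_2\left(1-\frac{r_0}{r}\right)-\frac{2U_{\rm loc}}{3c^2},\tag{14}$$

where $U_{\rm loc}$ is the potential of the excess density in the shell, including the Space Station. We have $w_2\le u$ on both boundaries and $3\nabla^2w_2=\kappa(\rho-\rho_m)$. Equation (11) again implies condition (9), so $u\ge w_2$.

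At altitudes of 400 km or more, $1-r_0/r>0.041$. Appendix A gives $\epsilon_+\le3.1\times10^{-20}$ and $2U_{\rm loc}/3c^2\le2.2\times10^{-22}$. Everywhere inside the Station we therefore have

$$u\ge0.041\,y,\qquad y=0.96u_1-4\times10^{-20}.\tag{15}$$

The shielding by the Station and by the vacuum chamber is already included in this inequality.

## IV. Dynamics of a condensate in orbit

### A. Force balance

Consider a condensate of atoms of mass $m$ and density $\rho_c=m|\psi|^2$. Residual gas and noncondensed atoms form a background $\rho_b$, uniform over its core. The action (1) is linear in the density of each component, so each component feels the potential $c^2f^2$ of Eq. (7).

The field $u$ varies on the scale of the apparatus and can be taken as constant across the cloud. The cloud itself changes it by only about $10^{-42}$. Equation (6) then gives

$$c^2f^2=-A(\rho_c+\rho_b)^{-s},\qquad A=\frac{c^2}{2a}\,u_*^{1-s}(\rho_*u)^s.\tag{16}$$

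This potential is highest at the center of the cloud, so it drives the atoms outward.

In the center-of-mass frame, the hydrodynamic form of the Gross-Pitaevskii equation is $d\mathbf v/dt=-\nabla\phi$, with

$$\phi=-A(\rho_c+\rho_b)^{-s}+\frac{g\rho_c}{m^2}-\frac{\hbar^2}{2m^2}\frac{\nabla^2\sqrt{\rho_c}}{\sqrt{\rho_c}}+\frac12\sum_i\omega_i^2x_i^2.\tag{17}$$

Here $g>0$ for $^{87}$Rb, and the frequencies $\omega_i$ describe any residual external potential.

Gaaloul et al. [15] followed such a condensate in the Cold Atom Lab on the Station and fitted its images with Thomas-Fermi profiles. We adopt that description, together with the associated self-similar flow [16]:

$$\rho_c=\rho_p\left(1-\sum_i\frac{x_i^2}{\ell_i^2}\right),\qquad \rho_p=\frac{15Nm}{8\pi\ell_x\ell_y\ell_z},\qquad v_i=\frac{\dot\ell_i}{\ell_i}x_i.\tag{18}$$

We use it only in the core $\rho_c\ge\rho_p/2$. The dilute wings, which the extra force would distort most, do not enter the argument.

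The acceleration along the $z$ axis is $z\ddot\ell_z/\ell_z$. Integrating it from the center to the half-maximum point $z=\ell_z/\sqrt2$ gives

$$\begin{aligned}\frac14\ell_z\ddot\ell_z={}&A\left[\left(\frac{\rho_p}2+\rho_b\right)^{-s}-(\rho_p+\rho_b)^{-s}\right]+\frac{g\rho_p}{2m^2}\\&-\frac{\hbar^2}{2m^2}\left(\frac1{\ell_x^2}+\frac1{\ell_y^2}+\frac3{\ell_z^2}\right)-\frac14\omega_z^2\ell_z^2.\end{aligned}\tag{19}$$

The square bracket decreases with $\rho_b$. For $\rho_b\le\rho_p/10$ it is therefore at least $\Delta_s\rho_p^{-s}$, where

$$\Delta_s=0.6^{-s}-1.1^{-s}.$$

### B. Bound from the observed expansion

We use the interval from $t_1=0.1$ s to $t_2=0.3$ s after release. In Appendix B we infer from Ref. [15] the following conservative inputs, with $\ell_0=25\,\mu$m:

$$\begin{gathered}N\le4000,\qquad \ell_x\ge\ell_0,\qquad \ell_0\le\ell_y=\ell_z\le4\ell_0,\\ \dot\ell_z(t_1)\ge0,\qquad \ell_z(t_2)-\ell_z(t_1)\le45\,\mu{\rm m}.\end{gathered}\tag{20}$$

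Ref. [15] reports that the residual field curvature was negligible, so we set $\omega_z=0$. The effect of a nonzero value is given in Section VI.

Define

$$\rho_{\max}=\frac{15\cdot4000\,m}{8\pi\ell_0^3}=2.2\times10^{-11}\,{\rm g\,cm^{-3}}.$$

The inputs (20) imply

$$\frac{\rho_p^{-s}}{\ell_z}\ge\frac{\rho_{\max}^{-s}}{\ell_0}\left(\frac{\ell_z}{\ell_0}\right)^{2s-1}\ge\frac{\rho_{\max}^{-s}}{\ell_0C_s},\qquad C_s=\max\left(1,4^{1-2s}\right).$$

Dropping the positive interaction term in Eq. (19), we obtain

$$\ddot\ell_z\ge\frac{4\Delta_sA}{C_s\ell_0\rho_{\max}^s}-\frac{10\hbar^2}{m^2\ell_0^3}.\tag{21}$$

The last term is $3.4\times10^{-4}\,{\rm m\,s^{-2}}$.

By Taylor's theorem and the second line of Eq. (20), there is a time in the interval at which

$$\ddot\ell_z\le\frac{2\times45\,\mu{\rm m}}{(0.2\,{\rm s})^2}=2.25\times10^{-3}\,{\rm m\,s^{-2}}.$$

At that time Eq. (21) gives

$$\frac{A}{c^2\rho_{\max}^s}\le1.8\times10^{-25}\,\frac{C_s}{\Delta_s}.\tag{22}$$

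If $y>0$, then Eqs. (15) and (16), together with $u_*\ge y$, give

$$A\ge\frac{c^2y}{2a}(0.041\rho_*)^s.$$

Since $\rho_{\max}/(0.041\rho_*)=3.1\times10^{14}$, we conclude, for either sign of $y$, that

$$y\le Y(a)\equiv3.6\times10^{-25}\,\frac{aC_s}{\Delta_s}\left(3.1\times10^{14}\right)^s.\tag{23}$$

For $a\le1.9$ we have $Y<5\times10^{-15}$, so the minimum in Eq. (10) is again $0.8u_*$. Therefore

$$|\tilde q|\le\frac{Y(a)+4\times10^{-20}}{1.53\,a\,4^a},\qquad 0<a\le1.9.\tag{24}$$

This bound does not use LLR data, and it is not restricted to $a>1/2$. For example, at $a=1$ we have $s=1/2$, $\Delta_s=0.338$ and $Y=1.9\times10^{-17}$, so that $|\tilde q|\le3.1\times10^{-18}$.

## V. Screening of the Milky Way

Let $\rho_0$ be the mean cosmological density today. With $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.3$, define

$$R_c=\kappa\rho_0+4\Lambda=5.3\times10^{-52}\,{\rm m^{-2}},\qquad \xi_0=\frac{2a|q|\kappa\rho_0}{R_c^{1+a}}.\tag{25}$$

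To leading order, $\xi_0$ is the present value of $u$ on the cosmological solution of Ref. [8].

### A. Inequality for spherical means

An overbar denotes the mean over a sphere of radius $r\le D$, centered at a point of the outer Solar System. Let $\zeta\rho_0$ be a lower bound on the geometric mean of $\rho$ over these spheres. Homogeneous matter has $\zeta=1$.

We take the logarithm of Eq. (3) and average it. Jensen's inequality, $\overline{\ln u}\le\ln\bar u$ and $\overline{\ln R}\le\ln\bar R$, then gives

$$\bar u\,(\bar R/R_c)^{1+a}\ge\zeta\xi_0.\tag{26}$$

Next we write the right side of Eq. (5) as $\kappa(\rho-\rho_0)+R_c-R$. Averaging and integrating twice, we find

$$\bar u(r)\le u_D+\frac13\int_0^r\left[R_c-\bar R(t)\right]t\left(1-\frac tr\right)dt,\tag{27}$$

where

$$u_D=u_\odot+\frac{2}{3c^2}\max_{r\le D}\int_0^r\frac{G\,\delta M(t)}{t^2}\,dt.\tag{28}$$

Here $\delta M(t)$ is the mass within radius $t$ in excess of the cosmological mean.

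Set $B=(\zeta\xi_0/u_D)^{1/(1+a)}$, and suppose that $B>1$. Then $\bar u(0)=u_\odot\le u_D<\zeta\xi_0$.

If $\bar u$ first reached $\zeta\xi_0$ at some radius $r\le D$, Eq. (26) would give $\bar R\ge R_c$ on $[0,r]$. Equation (27) would then give $\bar u(r)\le u_D$, a contradiction. Hence $\bar u<\zeta\xi_0$ and $\bar R\ge R_c$ on all of $[0,D]$.

Equation (27) now gives $\bar u\le u_D$ on this interval, and Eq. (26) improves to $\bar R\ge BR_c$. Using Eq. (27) once more,

$$0<\bar u(D)\le u_D-\frac{(B-1)R_cD^2}{18}.$$

We have thus shown that

$$\xi_0\le\frac{u_D}{\zeta}\left(1+\frac{18u_D}{R_cD^2}\right)^{1+a},\tag{29}$$

which is trivially true when $B\le1$. No symmetry of the matter distribution and no boundary condition at $r=D$ has been used.

### B. Numerical bound

For $D=100$ Mpc, Appendix C gives $u_D\le1.2\times10^{-5}$, so that $18u_D/(R_cD^2)\le0.043$. The time derivatives neglected in Eq. (5) are smaller than the terms retained by a factor of order $(H_0D/c)^2\approx5\times10^{-4}$.

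We adopt $\zeta=0.1$ to allow for voids. Then

$$\xi_0\le1.2\times10^{-4}\,(1.043)^{1+a}.\tag{30}$$

With $R_c/\kappa\rho_0=10.3$ and $R_c/\kappa\rho_g=4.14\times10^{-6}$, this becomes

$$|\tilde q|\le\frac{6.5\times10^{-4}}{a}\left(4.32\times10^{-6}\right)^a.\tag{31}$$

## VI. Constraints on NMC gravity parameters

### A. Results

The table lists the strongest of the bounds (13), (24) and (31) for each exponent.

| $\alpha$ | Limit on $\lvert\tilde q\rvert$, Ref. [6] | Present limit | Gain | Eq. |
|---|---|---|---|---|
| $-1/3$ | not covered | $5.7\times10^{-20}$ | n/a | (24) |
| $-1/2$ | $5.2\times10^{-15}$ | $8.5\times10^{-20}$ | $6\times10^{4}$ | (24) |
| $-1$ | $2.6\times10^{-15}$ | $3.1\times10^{-18}$ | $8\times10^{2}$ | (24) |
| $-3/2$ | $1.7\times10^{-15}$ | $3.5\times10^{-17}$ | $50$ | (24) |
| $-2$ | $1.3\times10^{-15}$ | $1.0\times10^{-16}$ | $13$ | (13) |
| $-3$ | $8.7\times10^{-16}$ | $1.8\times10^{-20}$ | $5\times10^{4}$ | (31) |
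| $-4$ | $6.5\times10^{-16}$ | $5.7\times10^{-26}$ | $10^{10}$ | (31) |
| $-10$ | $2.6\times10^{-16}$ | $1.5\times10^{-58}$ | $2\times10^{42}$ | (31) |

The gain exceeds ten for every $a>1/2$:

(i) For $1/2<a\le1.84$, the gain from Eq. (24) decreases with $a$, and it is still 14 at the upper end.

(ii) For $1.84\le a\le3$, Eq. (13) gives a gain of $0.79\times4^a>10$.

(iii) For $a\ge3$, Eq. (31) gives a gain that increases with $a$.

The admissible band plotted in Ref. [6] has the lower edge $|\tilde q|=6.9\times10^{-17}/[a(1+a)]$. This band is now entirely excluded for $a\le1.3$ and for $a\ge2.6$.

Equation (30) gives $\xi_0<2\times10^{-4}$ for all $a\le10$. The corrections to the Friedmann equation in Ref. [8] are proportional to the scalar field, so the expansion rate changes by about 0.1% at most. This is too small to account for the evolving dark energy suggested by present data.

For instance, Fig. 2 of Ref. [8] uses $\alpha=-3$ and $|q|^{1/3}=4\kappa\rho_0$. This model has $2a|\tilde q|=2.5\times10^{-17}$, and so passes the LLR test if the Galaxy is assumed to be screened. However, it has $\xi_0\approx0.03$, more than 200 times the limit (30). It remains excluded for any $\zeta>5\times10^{-4}$.

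Ref. [9] limits $|f^2|$ today to a few times $10^{-5}$ using the spectrum of the microwave background. That result requires photons to couple nonminimally with $\mathcal L_m=T$, an assumption not made here. Our limits are stronger for $a\lesssim2.2$ even if it is made. For larger $a$ they are not: the limit of Ref. [9] would be comparable to ours for $\zeta=1$, and up to an order of magnitude stronger for $\zeta=0.1$.

### B. Dependence on the assumptions

These limits are analytic estimates from published data, and we attach no confidence level to them. They depend on the following assumptions.

(i) **Continuum description.** Equation (24) takes the density in $\mathcal L_m$ to be the mean density $m|\psi|^2$. Refs. [5, 6, 8] treat the far more dilute interstellar gas as a continuum in the same way. If the theory were given a smoothing length larger than the cloud, Eq. (24) would not apply. Equations (13) and (31) would be unaffected.

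(ii) **Flow in the core.** Equation (24) assumes the description (18). Suppose instead that the half-maximum point moves with the fluid and that the acceleration merely increases outward. The left side of Eq. (19) then at most doubles, and so does $Y$.

(iii) **Magnetic curvature.** A frequency $\omega_z=2\pi\times1$ Hz was measured in a later version of the apparatus [17]. Allowing it here would add at most $4\times10^{-3}\,{\rm m\,s^{-2}}$ to the subtracted term in Eq. (21), and would multiply $Y$ by 2.5.

(iv) **Minor bodies.** Like Ref. [6], we have omitted them. As a worst case for the known belts, we may count the whole mass of the asteroid and Kuiper belts as unscreened (Appendix A). This adds $1.4\times10^{-17}$ to the numerator of Eq. (24). The limit becomes $5\times10^{-18}$ at $\alpha=-1$ and $9\times10^{-18}$ at $\alpha=-1/2$.

(v) **Local density.** Section III B assumes the standard local dark matter density. One may instead keep the setting of Ref. [6], with $\Lambda=0$ and $u\to2a|\tilde q|$ far from the Sun. The same comparison then works with $\rho_*=\rho_g$, $u_1=u_*$ and $L\to\infty$, without any lower bound on $\rho$. The condensate gives $|\tilde q|\le5\times10^{-18}$ at $\alpha=-1$.

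(vi) **Voids.** The value $\zeta=0.1$ is an assumption, and Eqs. (30) and (31) scale as $1/\zeta$. Even for $\zeta=10^{-3}$, the gain at $\alpha=-3$ is about 500.

## VII. Conclusions

We have tightened the LLR constraint on the coupling $qR^\alpha$ over its whole range of exponents, and extended it to $-1/2\le\alpha<0$. For small $|\alpha|$ the best limit comes from the extra force, which is specific to NMC gravity, acting on a condensate above the atmosphere. For large $|\alpha|$ it comes from the requirement that the Milky Way be screened. This settles the question left open in Ref. [6], and shows that the requirement cannot be met together with the evolving dark energy of Ref. [8].

The condensate inputs used here are deliberately loose. A fit of Eq. (17) to the original images, or longer flights with magnetically insensitive atoms, should improve Eq. (24).

## Appendix A: mass distribution near the Sun

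**Diffuse matter.** The local interstellar gas has about 0.27 hydrogen nuclei per cm³ [18], or $6.3\times10^{-25}\,{\rm g\,cm^{-3}}$ with helium. We take this as an upper bound within 10 pc. The local dark matter density is $0.3$–$0.6\ {\rm GeV\,cm^{-3}}$ [19], or $(5.3\text{–}10.7)\times10^{-25}\,{\rm g\,cm^{-3}}$. The total lies between $\rho_*/4$ and $\rho_*=1.725\times10^{-24}\,{\rm g\,cm^{-3}}$.

**Removed spheres.** We use radii of $5R_\odot$ for the Sun and 2000 km for the Moon. On $r=20r_0$ they contribute at most $0.024$ and $0.009$ to the sum in Eq. (12). All other planets, moons and stars together contribute less than $10^{-3}$.

**Excess density.** To allow for gas compressed around the heliosphere, we include an excess $\rho_*$ out to $b=500$ AU. It contributes $\kappa\rho_*b^2/6=3.0\times10^{-20}$ to $\epsilon_+$. The solar wind and up to $10^{17}$ kg of zodiacal dust add less than $10^{-21}$.

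The asteroid and Kuiper belts have masses $4\times10^{-4}M_\oplus$ and $0.02M_\oplus$ [20], at about 2.7 AU and 43 AU. If included, they add $1.2\times10^{-17}$ to $\epsilon_+$.

**Atmosphere and Station.** The atmosphere above 120 km has a mass of about $1.4\times10^{11}$ kg and contributes about $10^{-23}$ to $2U_{\rm loc}/3c^2$. For the Station we take a mass $M\le4.5\times10^5$ kg and a density below $20\,{\rm g\,cm^{-3}}$. Its potential anywhere is at most that at the center of a ball with this mass and density, whose radius is $b'=1.75$ m. Its contribution is therefore at most $GM/(c^2b')=1.9\times10^{-22}$.

## Appendix B: radii of the condensate

In Ref. [15], 2000–4000 condensed $^{87}$Rb atoms were released from a trap with frequencies $(25.2,109,110)$ Hz. They were collimated by a magnetic lens after 20 ms and observed for up to about 350 ms. The reported expansion energies correspond to the following temperatures:

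- $3.6\pm0.2$ nK along $z$ without the lens;
- $52\pm10$ pK along $z$ with the lens;
- $200\pm27$ pK along $x$.

We reconstruct the radii from these values, and not from the raw images, using $k_BT=m\dot\ell^2/7$.

Before the lens $\dot\ell_z=1.55\ {\rm mm\,s^{-1}}$, so $\ell_z\approx31\,\mu$m at the lens. Afterwards we take the cloud to keep expanding, with $\dot\ell_z\le0.22\ {\rm mm\,s^{-1}}$, the upper value at two standard deviations. Then $\ell_z$ grows by at most $44\,\mu$m between $t_1$ and $t_2$, and stays below $100\,\mu$m.

Along $x$, the lower value at two standard deviations is $0.31\ {\rm mm\,s^{-1}}$, which gives $\ell_x\gtrsim31\,\mu$m for $t\ge t_1$. The $y$ direction was not imaged. As in Ref. [15], we infer $\ell_y=\ell_z$ from the symmetry of the trap, which the extra force preserves.

The thermal cloud was too dilute to be detected at these times. Residual nitrogen at $10^{-9}$ mbar would have a density of $10^{-15}\,{\rm g\,cm^{-3}}$, whereas $\rho_p\gtrsim10^{-13}\,{\rm g\,cm^{-3}}$. We therefore take $\rho_b\le\rho_p/10$.

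## Appendix C: potential of the local Universe

The escape speed from the Galaxy at the Sun is about $530\ {\rm km\,s^{-1}}$ [21]. We bound the contribution of the whole Local Group to the integral in Eq. (28) by

$$\tfrac12(700\ {\rm km\,s^{-1}})^2=2.45\times10^5\ {\rm km^2s^{-2}}.$$

If the remaining matter has a mean enclosed overdensity $\bar\delta(r)$, it contributes $\tfrac12\Omega_mH_0^2\int\bar\delta\,r\,dr$. We take $\bar\delta\le1$ on average within 50 Mpc, and $\bar\delta\le0.1$ from 50 to 100 Mpc. Both values are generous compared with the reconstructions of Refs. [22, 23]. They give $1.2\times10^6\ {\rm km^2s^{-2}}$.

Adding the two contributions and using Eq. (8), we find $u_D\le1.2\times10^{-5}$. The same result holds for any $u_\odot\le10^{-7}$, so the Cassini limit alone would suffice in Section V.
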